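\documentclass[leqno,a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\TV}{\mathrm{TV}}

\title{Exponential mixing for the three-dimensional\\ stochastic Landau--Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
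\begin{document}
\maketitle

\begin{abstract}
We study the stochastic Landau--Lifshitz--Gilbert equation in a cube, with the magnetization pinned on the boundary and a finite dimensional noise of arbitrary intensity. Five Brownian motions suffice. We construct families of weak solutions which are Markov along a time grid, and prove that each of them has a unique invariant measure, approached exponentially fast in total variation from all data of finite energy. The rate does not depend on the family or on the grid, which yields a stationary solution and convergence in continuous time.
\end{abstract}
{\small\textit{Mathematics Subject Classification---} Primary 60H15, 37A25; Secondary 60H07, 58E20, 82D40}

\section{Introduction}

Well below the Curie temperature, the state of a ferromagnet is described by a field $m$ of unit vectors. If only the exchange energy $E(m)=\frac12\int_D|\nabla m|^2$ is retained, this field obeys the Landau--Lifshitz equation
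\begin{equation}\label{LL}
\begin{cases}
\partial_tm=-\alpha\,m\times(m\times\Delta m)+\gamma\,m\times\Delta m&\text{in }(0,\infty)\times D,\\
m=e_3&\text{on }(0,\infty)\times\partial D,\\
m(0)=m_0&\text{in }D.
\end{cases}
\end{equation}
Here $\alpha>0$, $\gamma\in\R$, the sample is the cube $D=(0,\pi)^3$, and $(e_1,e_2,e_3)$ is the canonical basis. The case $\gamma=0$ is the harmonic map flow. In dimension three, equations of this type have global weak solutions, but uniqueness fails in general \cite{AS}. Partially regular solutions are constructed in \cite{CS,Me}.

Since the work of Brown \cite{Br}, temperature has been modelled by a random magnetic field. As in \cite{BBNP,BGJ}, we let it act on the precession only, in the Stratonovich sense:
\begin{equation}\label{SLL}
\mathrm dm=\big(-\alpha\,m\times(m\times\Delta m)+\gamma\,m\times\Delta m\big)\dd t+\sum_{i=0}^qm\times G_i\circ\mathrm dW^i,
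\end{equation}
with the same boundary and initial conditions. The $W^i$ are independent real Brownian motions, and the $G_i$ are given fields, parallel to $e_3$ on $\partial D$.

We use the change of unknown of \cite{GLT,GGL}. Let $R_t(x)\in SO(3)$ solve
\begin{equation}\label{Req}
\mathrm d(R_t\xi)=\sum_i(R_t\xi)\times G_i\circ\mathrm dW^i\quad(\xi\in\R^3),\qquad R_0=\Id.
\end{equation}
Then $v=R^{-1}m$ satisfies an equation without stochastic integral, whose Gilbert form is
\begin{equation}\label{Gil}
a\,\partial_tv+b\,v\times\partial_tv=\Delta v+|\nabla v|^2v+\Pi_{v^\perp}Fv,\qquad Fv:=R^{-1}\Delta(Rv)-\Delta v.
\end{equation}
Here $a=\alpha/(\alpha^2+\gamma^2)$, $b=-\gamma/(\alpha^2+\gamma^2)$, and $\Pi_{v^\perp}$ is the orthogonal projection on $v^\perp$. The operator $F$ is of first order.

Martingale solutions in three dimensions were obtained in \cite{BGJ}, with Neumann conditions. Much less is known about their behaviour for large times. Finite systems of spins are treated in \cite{NP,BBNP}. On an interval, Gussetti \cite{Gu} proved that invariant measures exist, and obtained uniqueness for a noise which is constant in space. Invariant measures also exist in dimensions one and two for the Landau--Lifshitz--Bloch equation, where the constraint $|m|=1$ is absent \cite{BGL}. For \eqref{SLL} in dimension larger than one, with a space dependent noise, we know of no general result on the existence or the uniqueness of a statistical equilibrium.

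There are three difficulties. The energy balance controls $m\times\Delta m$, and no bound of the energy by this quantity is available for general weak solutions. Solutions may become singular, after which they are not known to depend continuously on the data. Finally, the noise is multiplicative and has finite rank. The second difficulty is shared by the three-dimensional Navier--Stokes equations, for which ergodicity of selected solutions is proved in \cite{DPD,FR,Od,RX,ADX}. In those works the noise acts on all modes, or on all but finitely many. For a noise of finite rank, the method of Hairer and Mattingly \cite{HM} brings two solutions together as $t\to\infty$. This does not suffice here, since a singularity could separate them again.

The purpose of this paper is to prove existence, uniqueness and exponential attraction of the equilibrium for \eqref{SLL}. We overcome the first difficulty by means of a Pohozaev inequality, which has a favourable sign in dimension three. We overcome the other two by making two solutions coincide in finite time, before any singularity appears.

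\paragraph{Notation.}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the real inner product of $L^2$, and $\|\cdot\|_p$ for the norm of $L^p$. The state space is
\[
\X=\{m\in e_3+H^1_0(D)^3:\ |m|=1\text{ a.e.}\},
\]
with the topology of $L^2$. We set $\|\mu-\nu\|_\TV=\sup_A|\mu(A)-\nu(A)|$, and $\mu\wedge\nu$ is the largest measure below $\mu$ and $\nu$. The group of maps $S\in C^2(\bar D;SO(3))$ with $Se_3=e_3$ on $\partial D$ is denoted by $\cG$, and $|S|_*=\|\nabla S\|_\infty+\|\nabla^2S\|_\infty$. A function on $\mathbb T^3=(\R/2\pi\mathbb Z)^3$ is called odd (resp.\ even) if it is so in each variable. The space $H^s_\varrho$ of functions on $\mathbb T^3$ is defined by the norm
\[
\|f\|_{s,\varrho}^2=\sum_{k\in\mathbb Z^3}(1+|k|^2)^se^{2\varrho|k|}|\hat f(k)|^2 .
\]
Unless otherwise stated, the constants $c,C>0$ depend only on $\alpha$, $\gamma$ and the $G_i$.

\section{Main result}

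We make the following assumption on the noise.

\medskip\noindent\textbf{(H)} {\itshape The components of each $G_i$ are trigonometric polynomials, the first two being odd and the third even. The linear span of the $G_i$ contains the five fields}
\[
\sin x_1\sin x_2\sin x_3\;e_1,\qquad e_3,\qquad \cos x_j\;e_3\quad(j=1,2,3).
\]

Nothing is assumed about the size of the $G_i$. Under (H), \eqref{Req} is a linear equation with bounded coefficients in $H^4_1$. Hence $R$ has continuous paths in $H^4_1$ and in $\cG$. For a stopping time $s$, the process $R^s_t:=R_tR_s^{-1}$, $t\ge s$, is a time shift of a copy of $R$ which is independent of the past.

\begin{definition}[Martingale solution]\label{def1}
A martingale solution consists of a filtered probability space, a Brownian motion $W$ for this filtration, and a continuous adapted $\X$-valued process $m$, with the following property. Almost surely, $v=R^{-1}m$ belongs to $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ for all $T$, and for a.e.\ $t$
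\begin{equation}\label{weak}
\big(a\,\partial_tv+b\,v\times\partial_tv-Fv,\ v\times\psi\big)+\sum_j(\partial_jv,\ v\times\partial_j\psi)=0\qquad\forall\psi\in H^1_0\cap L^\infty.
\end{equation}
\end{definition}

\begin{remark}\label{rem1}
Taking $\psi=\varphi\times v$, one sees that \eqref{weak} is equivalent to \eqref{Gil} tested against all $\varphi\in H^1_0\cap L^\infty$. By the product rule, $m=Rv$ then satisfies \eqref{SLL}, with drift $R\,\partial_tv\in L^2(0,T;L^2)$. Moreover \eqref{weak} passes to the limit if $|v_k|\le1$, $v_k\to v$ in $C([0,T];L^2)$, $R_k\to R$ in $C([0,T];\cG)$, and $(v_k)$ is bounded in the spaces of Definition~\ref{def1}.
\end{remark}

We shall select solutions by two energy inequalities. They involve a function $\zeta$, which records the energy concentrated at small scales, and two constants $c_0,C_0$, which are fixed in Proposition~\ref{p:lim}.

\begin{definition}[Suitable solution]\label{def2}
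A martingale solution is suitable if, almost surely, there is a locally bounded Borel function $\zeta(t)\ge0$, with $\zeta(0)=0$, such that the following holds for every $S\in\cG$. Define $v$ and $F$ with $RS$ in place of $R$, and set $r(t)=|R_tS|_*$, $\cE=E(v)+\zeta$,
\[
\Theta(t)=\begin{cases}\min(1,\|\Delta v(t)\|^2)&\text{if }\zeta(t)=0\text{ and }v(t)\in H^2,\\1&\text{otherwise.}\end{cases}
\]
Then for all $s\le t$,
\begin{align}
\cE(t)+a\int_s^t\|\partial_tv\|^2&\le\cE(s)+\int_s^t(Fv,\partial_tv)+C_0\int_s^tr^2\zeta,\label{S1}\\
\cE(t)+c_0\int_s^t(\cE+\Theta)&\le\cE(s)+C_0\int_s^tr^2(1+\cE).\label{S2}
\end{align}
\end{definition}

\begin{definition}[Markov family]
Let $1/h$ be a positive integer. A Markov family with step $h$ is a measurable family $(\mathbf P_{m_0})_{m_0\in\X}$ of laws of suitable solutions $(m,W)$ with $m(0)=m_0$, such that the conditional law of $(m(h+\cdot),W(h+\cdot)-W(h))$ given the past up to time $h$ is $\mathbf P_{m(h)}$. We denote by $P_t(m_0,\cdot)$ the law of $m(t)$.
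\end{definition}

\begin{theorem}[Exponential mixing]\label{t1}
Assume \textup{(H)}. Markov families exist for every step $h$. For any Markov family with step $h$, the kernel $P_h$ has exactly one invariant probability measure $\mu$ on $\X$. It satisfies $\int\|\nabla m\|\,\mu(\mathrm dm)\le C$, and
\begin{equation}\label{mix}
\|P_t(m_0,\cdot)-\mu\|_\TV\le C\,(1+\|\nabla m_0\|)\,e^{-ct}\qquad\text{for all }m_0\in\X,\ t\in h\mathbb N .
\end{equation}
The constants do not depend on $h$ or on the family.
\end{theorem}

\begin{theorem}[Continuous time]\label{t2}
Assume \textup{(H)}. There is a stationary martingale solution whose one-time law $\mu$ has the following property. For every $m_0\in\X$, some martingale solution starting from $m_0$ satisfies
\[
\|\mathrm{Law}(m(t))-\mu\|_\TV\le C\,(1+\|\nabla m_0\|)\,e^{-ct}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{remark}
As for the Navier--Stokes equations, we do not know whether $\mu$ depends on the family. A family of suitable solutions which is Markov at all times would be covered by Theorem~\ref{t1}, but we do not construct one. The boundary condition and the dimension are both used in Lemma~\ref{l:ell}, so that the Neumann problem and the planar problem are not covered.
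\end{remark}

The proof is organized as follows. In Section~\ref{s:energy} we show that limits of a penalized equation satisfy \eqref{S1}--\eqref{S2}, and we deduce a Lyapunov inequality. Markov families are constructed in Section~\ref{s:tight}. In Section~\ref{s:an} we identify a suitable solution with an analytic one after a time at which $\Theta$ is small. Section~\ref{s:coup} contains the exact coupling of two analytic solutions. Harris' theorem gives the conclusion in Section~\ref{s:end}.

\section{Energy estimates}\label{s:energy}

For $0<\eps\le1$ we set $\lambda=\eps^{-2}(1-|v|^2)$ and
\[
e_\eps(v)=\tfrac12|\nabla v|^2+\tfrac14\eps^2\lambda^2,\qquad E_\eps(v)=\int_De_\eps(v),\qquad H_\eps(v)=\Delta v+\lambda v .
\]
Given any path $R\in C([0,1];\cG)$, we call $m=Rv$ a \emph{penalized solution} if $|v|\le1$, $v-e_3\in L^2(0,1;H^2\cap H^1_0)\cap H^1(0,1;L^2)$ and
\begin{equation}\label{pen}
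a\,\partial_tv+b\,v\times\partial_tv=H_\eps(v)+Fv .
\end{equation}
This is the penalization of \cite{AS}. Since the right hand side equals $R^{-1}H_\eps(m)$, the equation is unchanged if $(R,v)$ is replaced by $(RS,S^{-1}v)$ with $S\in\cG$.

\begin{proposition}\label{p:lim}
There are $c_0,C_0>0$ with the following property. Let $m_k$ be penalized solutions associated with $R_k$ and $\eps_k\to0$, with $m_k(0)=m_0\in\X$. If $(m_k,R_k)\to(m,R)$ in $C([0,1];L^2\times\cG)$, then $m$ takes its values in $\X$, and satisfies \eqref{weak} and the conditions of Definition~\ref{def2} on $[0,1]$.
\end{proposition}

The proof relies on an elliptic estimate, which we establish at the end of the section. Its first part is a quantitative form of the rigidity of harmonic maps with constant boundary value \cite{KW}. The second uses a monotonicity inequality at fixed time, as in \cite{Me}.

\begin{lemma}\label{l:ell}
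There are absolute constants $\delta_0,C>0$ such that, if $v-e_3\in H^2\cap H^1_0$ and $|v|\le1$, then
\begin{equation}\label{Poh}
E_\eps(v)\le C\|H_\eps(v)\|^2 .
\end{equation}
If moreover $\|H_\eps(v)\|\le\delta_0$, then $\|\Delta v\|+\|\lambda\|\le C\|H_\eps(v)\|$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:lim}]
Fix $S\in\cG$, and define $v_k$, $F_k$, $r_k$ from $R_kS$. Testing \eqref{pen} with $\partial_tv_k$ gives
\begin{equation}\label{enid}
\frac{\mathrm d}{\mathrm dt}E_{\eps_k}(v_k)+a\|\partial_tv_k\|^2=(F_kv_k,\partial_tv_k),\qquad\|F_kv_k\|^2\le Cr_k^2\big(1+E_{\eps_k}(v_k)\big).
\end{equation}
Hence $E_{\eps_k}(v_k)$ is bounded in $W^{1,1}(0,1)$, and $\partial_tv_k$ in $L^2(0,1;L^2)$. It follows that $m(t)\in\X$ for all $t$. Each $v_k$ satisfies \eqref{weak}, and so does $v$ by Remark~\ref{rem1}.

By Helly's theorem we may assume that, for $S=\Id$, $E_{\eps_k}(v_k(t))$ converges for every $t$. We write the limit as $E(v(t))+\zeta(t)$, so that $\zeta\ge0$ and $\zeta(0)=0$. Changing $S$ modifies the energy by terms which are at most linear in the gradient, and these pass to the limit. The same convergence therefore holds for every $S$, with the same $\zeta$, and
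\begin{equation}\label{defect}
\limsup_k\tfrac12\|\nabla(v_k-v)(t)\|^2\le\zeta(t).
\end{equation}

The functions $y_k=\partial_t(v_k-v)$ and $g_k=F_kv_k-Fv$ tend weakly to zero in $L^2(0,1;L^2)$. Thus
\[
\int_s^t\!\big[a\|\partial_tv_k\|^2-(F_kv_k,\partial_tv_k)\big]=\int_s^t\!\big[a\|\partial_tv\|^2-(Fv,\partial_tv)\big]+\int_s^t\!\big[a\|y_k\|^2-(g_k,y_k)\big]+o(1).
\]
The last integrand is at least $-\|g_k\|^2/(4a)$, and $\limsup\|g_k(t)\|^2\le Cr^2\zeta(t)$ by \eqref{defect}. This gives \eqref{S1}.

Next, \eqref{pen} implies $\|H_{\eps_k}(v_k)\|\le C(\|\partial_tv_k\|+\|F_kv_k\|)$, so that by \eqref{enid}
\[
\frac{\mathrm d}{\mathrm dt}E_{\eps_k}(v_k)+c\|H_{\eps_k}(v_k)\|^2\le Cr_k^2\big(1+E_{\eps_k}(v_k)\big).
\]
Let $\Lambda(t)=\liminf_k\|H_{\eps_k}(v_k(t))\|^2$. By \eqref{Poh}, $\cE\le C\Lambda$ a.e. If $\Lambda(t)<\delta_0^2$, then along a subsequence $v_k(t)$ is bounded in $H^2$ and the corresponding $\lambda$ is bounded in $L^2$. In that case $\zeta(t)=0$ and $\|\Delta v(t)\|^2\le C\Lambda(t)$. Hence $\Theta\le C\Lambda$ a.e., and Fatou's lemma gives \eqref{S2}.
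\end{proof}

We now show that $V=E^{1/2}$ is a Lyapunov function.

\begin{proposition}\label{p:lyap}
There are $c_1,\delta_1>0$ such that every suitable solution starting from $m_0$ satisfies
\begin{equation}\label{lyap}
\E\,V(m(1))\le e^{-c_1}V(m_0)+C.
\end{equation}
Moreover, if $\delta\le\delta_1$, then on the event $\{\sup_{t\le1}|R_t|_*\le\delta\}$,
\begin{equation}\label{quiet}
V(m(1))\le e^{-c_1}V(m_0)+C\delta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta_1^2=c_0/(2C_0)$ and $c_1=c_0/4$. Suppose that $|R^s|_*\le\delta\le\delta_1$ on $[s,t]$, and use \eqref{S2} with $S=R_s^{-1}$. It holds on every subinterval, so Gronwall's lemma gives $\cE(t)\le e^{-2c_1(t-s)}\cE(s)+C\delta^2$. The function $\bar V=(E(m)+\zeta)^{1/2}$ does not depend on $S$, and $|\bar V-\cE^{1/2}|\le Cr$. Therefore
\[
\bar V(t)\le e^{-c_1(t-s)}\bar V(s)+C\delta .
\]
Since $V(m)\le\bar V$, with equality at time $0$, this proves \eqref{quiet}.

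Now let $t_0=0$, and let $t_{k+1}$ be the first time at which $|R^{t_k}|_*$ reaches $\delta_1$, or $t_k+1$ if this comes earlier. The increments $t_{k+1}-t_k$ are positive, independent and identically distributed. The number $n$ of the $t_k$ lying in $[0,1]$ thus has finite expectation. Iterating the last inequality, we get $\bar V(1)\le e^{-c_1}V(m_0)+Cn$, whence \eqref{lyap}.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{l:ell}]
Let $\delta=\|H_\eps(v)\|$ and $T_{jk}=e_\eps(v)\delta_{jk}-\partial_jv\cdot\partial_kv$. Then $\sum_j\partial_jT_{jk}=-H_\eps(v)\cdot\partial_kv$, and $Tn=-\frac12|\partial_nv|^2n$ on $\partial D$. For a Lipschitz field $X$ with $X\cdot n\ge0$ on $\partial D$, it follows that
\[
\int_DT:\nabla X\le\delta\,\|X\|_\infty\|\nabla v\| .
\]
Since $D$ is convex, we may take $X=(x-y)/\max(r,|x-y|)$, with $y\in\bar D$ and $r>0$. In the ball $B_r(y)$ we have $T:\nabla X=\operatorname{tr}T/r\ge e_\eps(v)/r$, because the dimension is three. Outside this ball, $T:\nabla X\ge(2e_\eps(v)-|\nabla v|^2)/|x-y|\ge0$. Hence $\int_{B_r(y)\cap D}e_\eps(v)\le r\delta\|\nabla v\|$. The choice $r=\operatorname{diam}D$ gives \eqref{Poh}, and then
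\begin{equation}\label{Mor}
\int_{B_r(y)\cap D}e_\eps(v)\le C\delta^2r\qquad(y\in\bar D,\ r>0).
\end{equation}

Let $u\in H^2(\mathbb T^3)$ be the odd extension of $v-e_3$. By \eqref{Mor}, on any ball of radius $\eps$ the $L^2$ norms of $\nabla u$ and $\Delta u$ are at most $C\delta\eps^{1/2}$ and $C\delta\eps^{-1/2}$. By the interior $H^2$ estimate, the oscillation of $u$ on any ball of radius $\eps/2$ is at most $C\delta$. By \eqref{Mor} again, the mean of $(1-|v|^2)^2$ on $B_{\eps/2}(y)\cap D$ is at most $C\delta^2$. So $|v|\ge\frac12$ if $\delta_0$ is small.

We multiply $H_\eps(v)=\Delta v+\lambda v$ by $\lambda v\in H^1_0$. As $v\cdot\nabla v=-\frac12\eps^2\nabla\lambda$, we find
\[
\int_D\lambda^2|v|^2+\tfrac12\eps^2\|\nabla\lambda\|^2=\int_D\lambda\big(H_\eps(v)\cdot v+|\nabla v|^2\big),
\]
and consequently
\begin{equation}\label{lam}
\|\Delta v\|+\|\lambda\|\le C\big(\delta+\|\nabla v\|_4^2\big).
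\end{equation}
We estimate the last term by Hedberg's method \cite{He}. From \eqref{Mor}, and since $\nabla u$ has mean zero, $|e^{t\Delta}\nabla u|\le C\delta t^{-1/2}$ for all $t>0$. Also $|\nabla u-e^{t\Delta}\nabla u|\le Ct^{1/2}(\Delta u)^*$, where the star denotes the maximal function. Optimizing in $t$ at each point gives $|\nabla u|^2\le C\delta(\Delta u)^*$. Hence $\|\nabla v\|_4^2\le C\delta\|\Delta v\|$, and this term can be absorbed in \eqref{lam}.
\end{proof}

\section{Tightness}\label{s:tight}

This section proves the first assertion of Theorem~\ref{t1}.

\begin{proposition}\label{p:ex}
For every positive integer $1/h$, there exists a Markov family with step $h$.
\end{proposition}

We use a standard consequence of the Kuratowski--Ryll-Nardzewski selection theorem. If a sequence of measurable maps into a Polish space is relatively compact at each point, then a cluster point can be chosen measurably.

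\begin{proof}
\emph{Step 1: the penalized equation.} Fix $\eps$, and apply the Galerkin method to \eqref{pen}, with $v-e_3$ in the span of the first $n$ Dirichlet eigenfunctions and the projection of $m_0-e_3$ as datum. The matrix in front of $\partial_tv$ is the sum of $a\,\Id$ and of a skew-symmetric matrix, so it is invertible. The estimate \eqref{enid} holds. It bounds $v$ in $L^\infty(0,1;H^1)\cap H^1(0,1;L^2)$, uniformly in $n$, in terms of $\eps$, $m_0$ and $\sup_{t\le1}|R_t|_*$.

The Galerkin solution is adapted and depends measurably on $(m_0,R)$. The laws of $(m,R,W)$ are tight on $C([0,1];L^2\times\cG\times\R^{q+1})$, and we choose a cluster point $\mathbf Q^\eps_{m_0}$ which is measurable in $m_0$. By Skorohod's theorem and the above bounds, \eqref{pen} holds in the sense of distributions, $\mathbf Q^\eps_{m_0}$-almost surely.

Let $j$ be the convex function with $j(0)=0$ and $j'(s)=\min((s-1)_+,1)$. We test \eqref{pen} with $j'(|v|)v/|v|\in H^1_0\cap L^\infty$. The term $v\times\partial_tv$ disappears. The right hand side, written as $R^{-1}(\Delta m+\lambda m)$, gives a nonpositive contribution. Thus $\int_Dj(|v|)$ does not increase, and $|v|\le1$. The equation now shows that $\Delta v\in L^2(0,1;L^2)$, so $m$ is a penalized solution.

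\emph{Step 2: the limit $\eps\to0$.} Since $E_\eps(m_0)=E(m_0)$, the bounds given by \eqref{enid} are now uniform in $\eps$. Let $\mathbf Q_{m_0}$ be a measurable cluster point of $(\mathbf Q^{1/k}_{m_0})_k$. By Skorohod's theorem, $\mathbf Q_{m_0}$ is carried by the set of limits described in Proposition~\ref{p:lim}. This set is analytic, hence universally measurable. Both passages to the limit preserve the law of $(R,W)$, and the independence of the increments of $W$ after time $t$ from $(m,W)|_{[0,t]}$. Thus $\mathbf Q_{m_0}$ is a suitable solution on $[0,1]$.

\emph{Step 3: concatenation.} We restrict these laws to $[0,h]$ and concatenate them by the Ionescu-Tulcea theorem. The function $\zeta$ is reset to zero at the times $kh$. This can only lower $\cE(kh)$, so the inequalities on $[(k-1)h,kh]$ remain true. On $[kh,(k+1)h]$ we have $R_tS=R^{kh}_t(R_{kh}S)$ with $R_{kh}S\in\cG$. Hence \eqref{S1} and \eqref{S2} hold on each of these intervals for the same $S$, and we add them up.
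\end{proof}

\section{Identification with an analytic solution}\label{s:an}

Near $e_3$ we use the stereographic coordinate $w=(m_1+im_2)/(1+m_3)$, extended to an odd function on $\mathbb T^3$. With $\kappa=\alpha+i\gamma$, equation \eqref{SLL} becomes
\begin{equation}\label{weq}
\mathrm dw=\kappa\big(\Delta w-\cN(w)\big)\dd t+\sum_iX_i(w)\circ\mathrm dW^i,\qquad\cN(w)=\frac{2\bar w\sum_j(\partial_jw)^2}{1+|w|^2}.
\end{equation}
The field $X$ which corresponds to $G=(G^1,G^2,G^3)$ is $Z_g+B_\theta$, where
\begin{equation}\label{fields}
Z_g(w)=g+\bar gw^2,\qquad B_\theta(w)=i\theta w,\qquad g=\tfrac i2(G^1+iG^2),\qquad\theta=-G^3 .
\end{equation}
The next statement is deterministic. In it, $\tilde R$ stands for $R$ or for one of the paths $R^{s}$, and it replaces $R$ in the definitions of $v$ and $F$.

\begin{proposition}\label{p:an}
There is $\delta_2>0$ with the following property. Let $\delta\le\delta_2$, $\varrho_0\in\{0,1\}$ and $s<s'\le s+1$. Assume that $\|\tilde R_t-\Id\|_{4,1}\le\delta$ on $[s,s']$, and let $u_0$ be odd with $\|u_0\|_{2,\varrho_0}\le\delta$. Set $\varrho(t)=\min(1,\varrho_0+2\sqrt{t-s})$.

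\textup{(i)} Equation \eqref{Gil} has a solution $\tilde v$ on $[s,s']$ whose coordinate at time $s$ is $u_0$, and such that the coordinate $w$ of $\tilde R\tilde v$ is odd and satisfies $\|w(t)\|_{2,\varrho(t)}\le C\delta$. If $\varrho_0=1$, then $w$ is continuous in $H^2_1$.

\textup{(ii)} Let $v$ be an $\X$-valued solution of \eqref{weak} as in Definition~\ref{def1}, which satisfies \eqref{S1}. If $v(s)=\tilde v(s)$ and $\zeta(s)=0$, then $v=\tilde v$ and $\zeta=0$ on $[s,s']$.
\end{proposition}

\begin{proof}
(i) We use exponential weights as in \cite{FT}. The coordinate $u$ of $\tilde v$ has to solve $\partial_tu=\kappa(\Delta u-\cN(u))+\mathcal F(u)$. Here $\mathcal F(u)$ is a finite sum of terms of the form $A\Phi$, $A\Phi\,\partial_ju$ and $A\Phi\,\partial_j\bar u$, where $A$ is an entry of $\tilde R^{-1}\nabla\tilde R$ or $\tilde R^{-1}\Delta\tilde R$, and $\Phi$ is a power series in $(u,\bar u)$ which converges near $0$. In particular $\|A\|_{2,1}\le C\delta$. By the parities in (H), the equation preserves oddness.

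The weight $e^{\varrho|k|}$ is submultiplicative, so the usual product estimates hold uniformly in $\varrho$. Namely, $H^2_\varrho$ is an algebra, it multiplies $H^{1/2}_\varrho$ into itself, and $H^1_\varrho\cdot H^1_\varrho\subset H^{1/2}_\varrho$. On a ball of small radius $r$ of $H^2_\varrho$, $\varrho\le1$, the nonlinearity is thus bounded in $H^{1/2}_\varrho$ by $C(r^3+\delta)$, with Lipschitz constant $C(r^2+\delta)$. Since $\varrho(t)-\varrho(t')\le2\sqrt{t-t'}$, we also have
\[
\|e^{\kappa(t-t')\Delta}f\|_{2,\varrho(t)}\le C\min\Big(\|f\|_{2,\varrho(t')},\ (t-t')^{-3/4}\|f\|_{1/2,\varrho(t')}\Big).
\]
The Duhamel map is therefore a contraction on a ball of radius $C\delta$ for the norm $\sup_t\|u(t)\|_{2,\varrho(t)}$. The bound on $w$ follows from the algebra property.

The weight also gives $\|u(t)\|_{H^{2+\sigma}}\le C(t-s)^{-\sigma/2}$. By the equation, $\|\partial_t\tilde v\|_{H^\sigma}\le C(t-s)^{-\sigma/2}$ for $0\le\sigma\le2$. In particular
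\begin{equation}\label{sm}
\|\nabla\tilde v\|_6\le C,\qquad\|\partial_t\tilde v\|_\infty+\|\nabla\partial_t\tilde v\|+\|\partial_t\tilde v\|_3^2\le C(t-s)^{-4/5}.
\end{equation}

(ii) We use the relative energy of \cite{DS}, to which the defect is added as in \cite{LMR}. Set $y=v-\tilde v$, $f(v)=\Pi_{v^\perp}Fv$, and
\[
\mathcal R=\zeta+\tfrac12\|\nabla y\|^2=\cE-(\nabla v,\nabla\tilde v)+E(\tilde v).
\]
The derivative of $(\nabla v,\nabla\tilde v)$ is $(\nabla v,\nabla\partial_t\tilde v)-(\partial_tv,\Delta\tilde v)$. We compute the first term by testing the equation for $v$ with $\partial_t\tilde v\in H^1_0\cap L^\infty$, and the second from the equation for $\tilde v$. Together with \eqref{S1} and the energy identity for $\tilde v$, this gives
\begin{multline*}
\mathcal R(t)+a\int_s^t\|\partial_ty\|^2\le\int_s^t\Big[C\zeta+\big(f(v)-f(\tilde v),\partial_ty\big)+b\,(y\times\partial_ty,\partial_t\tilde v)\\
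-\int_D\big(|\nabla v|^2\,v\cdot\partial_t\tilde v+|\nabla\tilde v|^2\,\tilde v\cdot\partial_tv\big)\Big].
\end{multline*}
Both maps have unit length, so $v\cdot\partial_t\tilde v=y\cdot\partial_t\tilde v$ and $\tilde v\cdot\partial_tv=-y\cdot\partial_t\tilde v-y\cdot\partial_ty$. The last integrand therefore equals
\[
\big(|\nabla y|^2+2\nabla y\cdot\nabla\tilde v\big)\,y\cdot\partial_t\tilde v-|\nabla\tilde v|^2\,y\cdot\partial_ty .
\]
We have $|y|\le2$, $\|y\|_6\le C\|\nabla y\|$ and $|f(v)-f(\tilde v)|\le C(|\nabla y|+|y|+|y||\nabla\tilde v|)$. By H\"older's inequality, the bracket is at most
\[
C\zeta+C\|\partial_t\tilde v\|_\infty\|\nabla y\|^2+C\big(1+\|\partial_t\tilde v\|_3\big)\|\nabla y\|\,\|\partial_ty\| .
\]
With \eqref{sm} we obtain $\mathcal R(t)\le C\int_s^t(t'-s)^{-4/5}\mathcal R(t')\dd t'$, and $\mathcal R=0$.
\end{proof}

Let $\cH$ be the space of odd functions in $H^2_1$, and let $\B$ be its closed ball of radius $r_0\le\delta_2$. The radius is fixed in the next section. For $w_0\in\B$, we apply Proposition~\ref{p:an} with $\varrho_0=1$, and start again with a new $R^s$ whenever $\|R^s-\Id\|_{4,1}$ reaches $\delta_2$. This defines an adapted solution of \eqref{weq}, continuous in $\cH$, as long as it stays in $\B$. We say that it is \emph{alive} at time $t$ if it has stayed in $\B$ on $[0,t]$, and otherwise send it to an isolated point $\dagger$.

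By (ii) this solution has the flow property. It is thus a Markov process on $\B\cup\{\dagger\}$, whose kernel we denote by $Q_t$. By (ii) again, a suitable solution which is in $\B$ at a time when $\zeta=0$ coincides with it afterwards, as long as it is alive. Finally, (i) and the continuity of $R$ provide $r_1>0$ such that
\begin{equation}\label{surv}
\sup_{\|w_0\|_\cH\le r_1}Q_t(w_0,\{\dagger\})\longrightarrow0\qquad\text{as }t\to0 .
\end{equation}

\section{Coupling of analytic solutions}\label{s:coup}

\begin{proposition}\label{p:coup}
There are $T\in(0,\frac14]$ and $r_*>0$ such that $\big(Q_T(w,\cdot)\wedge Q_T(w',\cdot)\big)(\B)\ge\frac12$ whenever $\|w\|_\cH,\|w'\|_\cH\le r_*$.
\end{proposition}

We shall show that the noise can compensate the frequencies below $K$ at a cost $e^{CK\log K}$, while the higher ones are damped at the rate $K^2$. We then let $K$ tend to infinity in finite time, following the strategy of Lebeau and Robbiano \cite{LR} for the control of the heat equation. See \cite{LX1,LX2} for other uses of control theory in the study of the strong Feller property and of its asymptotic version.

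\paragraph{A collocation scheme.}
Let $K$ be a large integer and $L=K^2$. Let $\mathbb V_L$ be the space of odd complex trigonometric polynomials of degree at most $L$ in each variable. It is a real Euclidean space of dimension $2L^3$ for the normalized $L^2(\mathbb T^3)$ product, and $\Pi_K$ denotes the projection on $\mathbb V_K$. Let $I_L$ be the interpolation operator on the grid $(\frac{2\pi}{2L+1}\mathbb Z)^3$. It preserves oddness. For polynomials of degree at most $L$, the $L^2$ norm equals the quadratic mean over the grid. By the aliasing formula,
\begin{equation}\label{alias}
\|I_Lw\|_{H^3}\le C\|w\|_\cH,\qquad\|w-I_Lw\|_{C^2}\le Ce^{-L/2}\|w\|_\cH .
\end{equation}
Let $U_j=\{z\in\mathbb V_L:\|z\|_{H^3}\le jr_2\}$, where the absolute constant $r_2$ is so small that $\|z\|_{C^1}\le\frac14$ on $U_5$. We fix $r_0$ so that $I_L\B\subset U_1$ for all $L$. Let $\chi$ be a smooth function of $\|z\|_{H^3}^2$, equal to $1$ on $U_4$ and to $0$ outside $U_5$. We consider
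\begin{equation}\label{zeq}
\mathrm dz=Y_\bullet(z)\dd t+\sum_iY_i(z)\circ\mathrm dW^i,\qquad Y_\bullet=\chi\kappa\big(\Delta z-I_L\cN(z)\big),\quad Y_i=\chi I_LX_i(z).
\end{equation}
We use interpolation because it respects the brackets of the $X_i$ exactly. Let $J_t$ be the derivative of $z_t$ with respect to $z_0$.

The fields $Y$ and their derivatives of order at most five are bounded by $L^C$. The usual estimates for stochastic differential equations therefore give, for $t\le L^{-C}$ and $p\le16$,
\begin{equation}\label{short}
\E\sup_{t'\le t}\big(\|z_{t'}-z_0\|_{H^3}+\|J_{t'}-\Id\|+\|J_{t'}^{-1}-\Id\|\big)^p\le(L^Ct)^{p/2}.
\end{equation}
On the same time interval, the Malliavin derivatives of $z_t$ and $J_t^{-1}$ have moments of order $8$ bounded by $L^C$. We set
\[
\tau=L^{-A},\qquad\eta=L^{-4A},\qquad\delta=L^{-5}\eta,\qquad\ell=\eta+\tau,\qquad\vartheta=\alpha K^2\ell/16 .
\]
The constant $A$ is chosen large, and then $K$ is large enough. In this section $C$ is independent of $A$ and $K$, while $C_A$ may depend on $A$.

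\begin{lemma}\label{l:grad}
For $z_0\in U_1$ and $f\in C^1_b(\mathbb V_L)$,
\begin{equation}\label{grad}
\|\nabla_{z_0}\E f(z_\ell)\|\le L^{C_AK}\|f\|_\infty+(1-2\vartheta)\|\nabla f\|_\infty .
\end{equation}
\end{lemma}

We first deduce the proposition from this lemma.

\begin{proof}[Proof of Proposition~\ref{p:coup}]
\emph{Step 1: one time step.} Let $M=L^{C_AK}/\vartheta$ and $d_K(z,z')=\min(1,M\|z-z'\|)$. A function which is $1$-Lipschitz for $d_K$ has oscillation at most $1$ and is $M$-Lipschitz for the norm. We mollify it and integrate \eqref{grad} along a segment of the convex set $U_1$. By Kantorovich duality, for $z_0,z_0'\in U_1$ there is a coupling such that
\[
\E\,d_K(z_\ell,z_\ell')\le(1-\vartheta)M\|z_0-z_0'\| .
\]
Let $w_0\in\B$. We evaluate \eqref{weq} on the grid and use \eqref{alias}. While $w$ is alive, $I_Lw$ solves \eqref{zeq} with an additional drift of norm at most $Ce^{-L/2}$. Let $z$ start from $I_Lw_0$ with the same noise. Since $L^C\ell\le1$, Gronwall's lemma gives $\E[\|w_\ell-z_\ell\|;\text{ alive}]\le Ce^{-L/2}$. We do the same for $w_0'\in\B$ and glue the three couplings. As $\log M\le C_AK\log K$, we obtain a coupling of $Q_\ell(w_0,\cdot)$ and $Q_\ell(w_0',\cdot)$ such that
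\begin{equation}\label{onestep}
\E\big[d_K(w_\ell,w_\ell');\text{ both alive}\big]\le(1-\vartheta)\,d_K(w_0,w_0')+e^{-K^2/3}\qquad\text{if }d_K(w_0,w_0')<1 .
\end{equation}
The cost is continuous on $(\B\cup\{\dagger\})^2$, so an optimal coupling can be chosen measurably \cite[Corollary 5.22]{Vi}.

\emph{Step 2: iteration.} Let $K_j=2^j$ for $j\ge j_0$, and index the other quantities accordingly. Stage $j$ consists of $n_j=\lceil K_j^{-1/2}/\ell_j\rceil$ steps of the above coupling with $K=K_j$. The total duration $T=\sum_jn_j\ell_j$ tends to $0$ as $j_0\to\infty$. We say that the coupling \emph{fails} if, at the beginning of a stage or after one of its steps, both processes are alive and the distance of that stage equals $1$. After a failure or a death, the two processes continue independently.

Fix a stage. After $p$ steps, let $a_p$ be the expectation of the distance on the event that both processes are alive and no failure has occurred. Let $b_p$ be the probability that the first failure occurs at that moment. By \eqref{onestep},
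\[
a_{p+1}+b_{p+1}\le(1-\vartheta_j)a_p+e^{-K_j^2/3}.
\]
Since $n_j$ is polynomial in $K_j$, we deduce that
\[
\sum_{p=0}^{n_j}b_p\le a_0+b_0+e^{-K_j^2/4},\qquad a_{n_j}\le2\exp\big(-\alpha K_j^{3/2}/16\big).
\]
The value of $a_0+b_0$ in the next stage is at most $M_{j+1}a_{n_j}$. The total probability of failure is therefore at most
\[
M_{j_0}\|w-w'\|+\sum_{j\ge j_0}\Big(2M_{j+1}\exp\big(-\alpha K_j^{3/2}/16\big)+e^{-K_j^2/4}\Big).
\]
The series converges, because $\log M_{j+1}\le C_AK_j\log K_j$. We choose $j_0$ so that its sum and the supremum in \eqref{surv} at time $T$ are at most $\frac18$, and $T\le\frac14$. Then we choose $r_*\le r_1$ so that the first term is at most $\frac18$.

With probability at least $\frac12$, both processes stay alive and the coupling never fails. On this event their $L^2$ distance tends to zero. Each of them has the law of the process of Section~\ref{s:an} sampled along times increasing to $T$. By continuity, it converges when it survives, and the limit is distributed according to $Q_T$ restricted to $\B$. The two limits coincide on the above event.
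\end{proof}

The proof of Lemma~\ref{l:grad} requires a lower bound on the reduced Malliavin matrix $\cM_t$, defined by
\[
(\cM_t\varphi,\varphi)=\sum_i\int_0^t\big(\varphi_{t'},Y_i(z_{t'})\big)^2\dd t',\qquad\varphi_t=(J_t^{-1})^*\varphi .
\]
We begin with a fixed direction. We use a stochastic Taylor expansion, as Kusuoka and Stroock do \cite{KS}, and keep track of the dependence on its order.

\begin{lemma}\label{l:one}
There is $\beta=L^{-C_AK}$ such that, if $z_0\in U_3$ and $\|\Pi_K\varphi\|\ge\frac14\|\varphi\|$, then
\[
\PP\big((\cM_\delta\varphi,\varphi)\ge4\beta\|\varphi\|^2\big)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
We may assume that $\|\varphi\|=1$.

\emph{Step 1: a large bracket.} In $U_4$ the fields $Y_i$ act separately on the value at each grid point, by the formulas \eqref{fields}. With $[X,Y]=DY\,X-DX\,Y$, one computes
\[
[B_\theta,Z_g]=Z_{-i\theta g}.
\]
By (H), the span of the $Y_i$ contains $B_1$, the $B_{\cos x_j}$, and $Z_g$ for $g=i\sin x_1\sin x_2\sin x_3$. Now $\sin kx/\sin x$ is a polynomial of degree $k-1$ in $\cos x$, and the absolute values of its coefficients add up to at most $3^k$. Hence, for $g\in\mathbb V_K$ with $\|g\|=1$, the field $Z_g$ is a linear combination of brackets of at most $3K$ fields $Y_i$, with coefficients of total absolute value at most $C^K$. For $g=\Pi_K\varphi/\|\Pi_K\varphi\|$ we have
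\[
(\varphi,I_LZ_g(z_0))\ge\|\Pi_K\varphi\|-\|z_0\|_\infty^2\ge\tfrac18 .
\]
There are thus $n<3K$ and indices $i_0,\dots,i_n$ such that
\begin{equation}\label{bra}
\big|\big(\varphi,[Y_{i_1},[\dots,[Y_{i_n},Y_{i_0}]]](z_0)\big)\big|\ge C^{-K}.
\end{equation}

\emph{Step 2: expansion.} The pair $(z_t,\varphi_t)$ solves the Stratonovich equation with the fields $\hat Y=(Y,-DY^*\varphi)$. These fields map the function $(\varphi,Y'(z))$ to $(\varphi,[Y,Y'](z))$. Set $f=(\varphi,Y_{i_0}(z))$, $\cL_i=\hat Y_i$ and $\cL_\bullet=\hat Y_\bullet+\frac12\sum_i\hat Y_i^2$. For a word $\mathbf a=(a_1,\dots,a_p)$ in the letters $\bullet,0,\dots,q$, let $\cL_{\mathbf a}=\cL_{a_1}\cdots\cL_{a_p}$, and let $I_{\mathbf a}(t)$ be the iterated It\^o integral, with $\mathrm dW^\bullet=\mathrm dt$. For $\mathbf b=(i_1,\dots,i_n)$, the left hand side of \eqref{bra} is $|\cL_{\mathbf b}f(z_0,\varphi)|$. With $N=4K$, It\^o's formula gives
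\[
f(z_t,\varphi_t)=\mathcal P(t)+\mathcal Q(t),\qquad\mathcal P(t)=\sum_{|\mathbf a|<N}\cL_{\mathbf a}f(z_0,\varphi)\,I_{\mathbf a}(t),
\]
where $\mathcal Q$ is the sum of the $N$-fold integrals of the $\cL_{\mathbf a}f(z_\cdot,\varphi_\cdot)$ with $|\mathbf a|=N$.

The restrictions of $f$ and of the $\hat Y$ to $O=\operatorname{int}U_4\times\{\|\varphi\|<2\}$ extend holomorphically to a complex neighbourhood of width $L^{-C}$, where they are bounded by $L^C$. By Cauchy's inequalities, $|\cL_{\mathbf a}f|\le L^C(2NL^C)^{2N}\le L^{CK}$ on $O$ for $|\mathbf a|=N$. By \eqref{short}, the process stays in $O$ up to time $\delta$ with probability at least $\frac78$. We replace the integrands by zero after the exit time. Each of the $N$ integrations then multiplies the second moment by at most $\delta$, and there are $(q+2)^N$ words. So, with probability at least $\frac34$,
\begin{equation}\label{rem}
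\int_0^1\mathcal Q(\delta t)^2\dd t\le L^{CK}\delta^{4K}.
\end{equation}

\emph{Step 3: the polynomial part.} Let $\Xi=\int_0^1\mathcal P(\delta t)^2\dd t$. After Brownian scaling, we decompose $\mathcal P(\delta t)$ into iterated Wiener integrals with deterministic kernels. Integrals which correspond to different sequences of Brownian motions are orthogonal. The kernel $k(t_1,\dots,t_n,t)$ of $\mathrm dW^{i_1}\cdots\mathrm dW^{i_n}$ comes from the words obtained by inserting letters $\bullet$ in $\mathbf b$. It is a polynomial of degree less than $N$, and only $\mathbf b$ contributes to its constant term. By \eqref{bra}, $|k(0)|\ge\delta^{n/2}C^{-K}$.

Let $\Sigma$ be the simplex $0\le t_1\le\dots\le t_n\le t\le1$, and consider a point where $|k|$ is maximal on $\Sigma$. On each segment issued from this point we use Markov's inequality, $\sup_{[0,1]}|p'|\le2N^2\sup_{[0,1]}|p|$ for $\deg p\le N$. It shows that $|k|\ge\frac12|k(0)|$ on a homothetic copy of $\Sigma$ with ratio $1/(4N^2)$. Therefore
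\[
\E\,\Xi\ge\int_\Sigma k^2\ge\frac{k(0)^2}{4\,(4N^2)^{n+1}(n+1)!}\ge L^{-CK}\delta^{3K}.
\]
The inequality of Carbery and Wright \cite[Theorem 8]{CW} states that a nonzero polynomial $p$ of degree at most $d$ in Gaussian variables satisfies $\PP(|p|\le\epsilon\,\E|p|)\le Cd\,\epsilon^{1/d}$, with $C$ absolute. By approximation it applies to $\Xi$, with $d=2N$. We take $\epsilon=L^{-2N}$. Since $N/L\to0$, we get $\Xi\ge L^{-CK}\delta^{3K}$ with probability at least $\frac34$.

If $A$ is large, this lower bound exceeds four times the right hand side of \eqref{rem}. With probability at least $\frac12$ we then have $(\cM_\delta\varphi,\varphi)\ge\delta\,\Xi/4\ge L^{-C_AK}$.
\end{proof}

We now treat all directions at once. The argument is the growth estimate for determinants which is used in sequential regression \cite{LW}.

\begin{lemma}\label{l:all}
Let $z_0\in U_1$ and $\Gamma=\{\varphi:\|\Pi_K\varphi\|\ge\frac12\|\varphi\|\}$. The event
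\[
\mathcal A=\big\{(\cM_\eta\varphi,\varphi)\ge\beta\|\varphi\|^2\text{ for all }\varphi\in\Gamma\big\}
\]
has probability at least $\frac34$.
\end{lemma}

\begin{proof}
For $0\le p<L^5$, let $\mathcal B_p$ be the event that $z_{p\delta}\in U_2$, $\|J_{p\delta}^{-1}-\Id\|\le\frac1{10}$, and $(\cM_{p\delta}\varphi,\varphi)<\beta$ for some unit vector $\varphi\in\Gamma$. On $\mathcal B_p$ we take the first such $\varphi$ in a fixed dense sequence. It is measurable with respect to the past at time $p\delta$. Moreover $\|\varphi_{p\delta}\|\ge\frac12$ and $\|\Pi_K\varphi_{p\delta}\|\ge\frac14\|\varphi_{p\delta}\|$. By Lemma~\ref{l:one} and the Markov property, with conditional probability at least $\frac12$,
\[
\big((\cM_{(p+1)\delta}-\cM_{p\delta})\varphi,\varphi\big)\ge\beta\ge\tfrac12\big((\cM_{p\delta}+\beta)\varphi,\varphi\big).
\]
When this happens, $\det(\cM_{(p+1)\delta}+\beta)\ge\frac32\det(\cM_{p\delta}+\beta)$. The determinant never decreases, so
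\[
\tfrac12\log\tfrac32\,\sum_p\PP(\mathcal B_p)\le\E\log\det(\Id+\cM_\eta/\beta)\le2L^3\log(1+L^C/\beta)\le C_AL^3K\log L .
\]
Since $\cM_t$ is nondecreasing, \eqref{short} gives $\PP(\mathcal B_p)\ge1-\PP(\mathcal A)-L^C\eta$ for each of the $L^5$ values of $p$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:grad}]
We use the regularized control of \cite{HM} on $[0,\eta]$, and no control on $[\eta,\ell]$. For a unit vector $\xi$, let
\[
\psi=(\cM_\eta+\beta/2)^{-1}\xi,\qquad\rho=\tfrac\beta2\psi,\qquad u_i(t)=\big(J_t^{-1}Y_i(z_t),\psi\big)\mathbf 1_{t\le\eta}.
\]
The Malliavin derivative of $z_\ell$ in the direction $u$ is $J_\ell\cM_\eta\psi=J_\ell(\xi-\rho)$. If $\mathcal S(u)$ denotes the Skorohod integral, integration by parts \cite{Nu} gives
\[
\big(\nabla_{z_0}\E f(z_\ell),\xi\big)=\E\big[f(z_\ell)\,\mathcal S(u)\big]+\E\big(\nabla f(z_\ell),J_\ell\rho\big).
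\]
We have $\|\psi\|\le2/\beta$, and the Malliavin derivative of $\psi$ is $\mathcal D\psi=-(\cM_\eta+\beta/2)^{-1}(\mathcal D\cM_\eta)\psi$. Hence $\E\,\mathcal S(u)^2\le\E\|u\|^2+\E\|\mathcal Du\|^2\le L^C\beta^{-4}$. This accounts for the first term in \eqref{grad}.

It remains to bound $J_\ell\rho$. We always have $\|\rho\|\le1$ and $(\cM_\eta\rho,\rho)\le\frac\beta2\|\rho\|$. On $\mathcal A$, according to whether $\rho$ belongs to $\Gamma$ or not,
\begin{equation}\label{alt}
\|\rho\|\le\tfrac12\qquad\text{or}\qquad\|\nabla\rho\|^2\ge\tfrac34K^2\|\rho\|^2 .
\end{equation}
Let $\Psi(z,y)=\E\|J_\tau y\|^2$ for the solution starting from $z$. This is a quadratic form in $y$, bounded by $2\|y\|^2$. If $z\in U_2$, then at each grid point $|D\cN(z)y|\le C(|y|+|\nabla y|)$, and the $X_i$ are bounded together with their derivatives. The generator of $(z_t,J_ty)$ applied to $\|y\|^2$ is therefore at most $-\alpha\|\nabla y\|^2+C\|y\|^2$ on $U_2$. Applied twice, it is bounded everywhere by $L^C\|y\|^2$. Dynkin's formula and $L^C\tau\le1$ yield
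\[
\Psi(z,y)\le(1+C\tau)\|y\|^2-\alpha\tau\|\nabla y\|^2\qquad(z\in U_2).
\]
By the Markov property and \eqref{short},
\[
\E\|J_\ell\rho\|^2=\E\,\Psi(z_\eta,J_\eta\rho)\le\E\big[\Psi(z_\eta,\rho);\,z_\eta\in U_2\big]+L^C\eta^{1/2},
\]
and the last term is at most $\tau$. The event $\mathcal A\cap\{z_\eta\in U_2\}$ has probability at least $\frac12$. On it, both cases of \eqref{alt} give $\Psi(z_\eta,\rho)\le1+C\tau-\frac34\alpha K^2\tau$, since $K^2\tau$ is small. For $K$ large we conclude that
\[
\E\|J_\ell\rho\|^2\le1+C\tau-\tfrac38\alpha K^2\tau\le1-4\vartheta .
\]
Thus $\E\|J_\ell\rho\|\le1-2\vartheta$.
\end{proof}

\section{Convergence to equilibrium}\label{s:end}

For every $\delta>0$,
\begin{equation}\label{supp}
\PP\Big(\sup_{t\le1}\|R_t-\Id\|_{4,1}\le\delta\Big)>0 .
\end{equation}
Indeed, the solution of \eqref{Req} in $H^4_1$ is a continuous function of the Stratonovich rough path above $W$, and the zero path belongs to the support of this rough path \cite[Chapters 8 and 9]{FH}. We use \eqref{supp} to bring any solution to the situation of Proposition~\ref{p:coup}.

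\begin{proposition}\label{p:small}
For every $\Lambda>0$ there are an integer $n\ge1$ and $p>0$ such that, for any Markov family,
\[
\|P_n(m_0,\cdot)-P_n(m_0',\cdot)\|_\TV\le1-p\qquad\text{if }V(m_0),V(m_0')\le\Lambda .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: small energy.} Let $T$ and $r_*$ be given by Proposition~\ref{p:coup}, and let $\delta$ be small. Assume that $V(m_0)\le\delta$, and consider the event $\Omega_\delta$ on which $\|R_t-\Id\|_{4,1}\le\delta$ for $t\le1-T$. Its probability $p_1$ is positive by \eqref{supp}.

On $\Omega_\delta$, inequality \eqref{S2} with $S=\Id$ gives $\int_0^{1/4}\Theta\le C\delta^2$. There is thus a time $s\le\frac14$ at which $\zeta(s)=0$ and $\|\Delta v(s)\|\le C\delta$. The coordinate of $v(s)$ belongs to $H^2\cap H^1_0(D)$, and its odd extension has norm at most $C\delta$ in $H^2(\mathbb T^3)$. We apply Proposition~\ref{p:an} on $[s,1-T]$ with $\varrho_0=0$. This is a pathwise argument, so $s$ need not be a stopping time. Since $\varrho(1-T)=1$, we find for $\delta$ small enough that $\zeta(1-T)=0$, and that the coordinate $w$ of $m(1-T)$ satisfies $\|w\|_\cH\le r_*$.

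After time $1-T$, the solution coincides with the process of Section~\ref{s:an} while the latter is alive. That process is driven by increments of $W$ which are independent of the past. Identifying $\B$ with a subset of $\X$, we get
\[
P_1(m_0,\cdot)\ge p_1\int Q_T(w,\cdot\cap\B)\,\nu_{m_0}(\mathrm dw),
\]
where $\nu_{m_0}$ is a probability measure on $\{\|w\|_\cH\le r_*\}$. We integrate Proposition~\ref{p:coup} against $\nu_{m_0}\otimes\nu_{m_0'}$. If $V(m_0),V(m_0')\le\delta$, it follows that $P_1(m_0,\cdot)\wedge P_1(m_0',\cdot)$ has mass at least $p_1/2$.

\emph{Step 2: bounded energy.} By \eqref{quiet} and \eqref{supp}, there is $p_2>0$ such that, for every $m_0$,
\[
V(m(1))\le e^{-c_1}V(m_0)+(1-e^{-c_1})\,\delta/2
\]
with probability at least $p_2$. Choose $k$ with $e^{-c_1k}\Lambda\le\delta/2$. By the Markov property at integer times, $P_k(m_0,\{V\le\delta\})\ge p_2^k$ if $V(m_0)\le\Lambda$. The result follows with $n=k+1$ and $p=p_1p_2^k/2$.
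\end{proof}

We use Harris' theorem in the following form \cite{HM2,HMS}. Let $P$ be a Markov kernel and $V\ge0$ a finite measurable function with $PV\le\theta V+B$, $\theta<1$. Assume that $\|P(x,\cdot)-P(x',\cdot)\|_\TV\le1-p$ whenever $V(x),V(x')\le4B/(1-\theta)$. Then $P$ has a unique invariant probability measure $\mu$, $\int V\dd\mu\le B/(1-\theta)$, and $\|P^k(x,\cdot)-\mu\|_\TV\le C(1+V(x))e^{-ck}$. The constants depend only on $\theta$, $B$ and $p$.

\medskip\noindent\emph{End of proof of Theorem~\ref{t1}.}
Existence is Proposition~\ref{p:ex}. For any Markov family, \eqref{lyap} gives $P_nV\le e^{-c_1}V+B$ for all integers $n\ge1$, with $B$ independent of $n$ and of the family. We take $n$ from Proposition~\ref{p:small} with $\Lambda=4B/(1-e^{-c_1})$, and apply Harris' theorem to $P_n$. Let $\mu$ be its invariant measure. As $P_n$ is a power of $P_h$, the measure $\mu P_h$ is also invariant for $P_n$, and so equals $\mu$. Conversely, every invariant measure of $P_h$ is invariant for $P_n$. Finally $P_h$ does not increase the total variation distance, which extends \eqref{mix} from $n\mathbb N$ to $h\mathbb N$.\qed

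\medskip\noindent\emph{Proof of Theorem~\ref{t2}.}
For each $k$ take a Markov family $(\mathbf P^k_{m_0})$ with step $2^{-k}$, and its invariant measure $\mu_k$. The sublevel sets of $V$ are compact in $L^2$ and $\int V\dd\mu_k\le C$. Along a subsequence, which we fix, $\mu_k$ converges weakly to a probability measure $\mu$ on $\X$.

By \eqref{S2} and \eqref{S1}, a suitable solution $v$ is bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ in terms of $T$, $V(m(0))$ and $\sup_{t\le T}|R_t|_*$. The laws of $(m,R,W)$ under $\mathbf P^k_{m_0}$, and under $\int\mathbf P^k_{m_0}\,\mu_k(\mathrm dm_0)$, are therefore tight for local uniform convergence. As in Section~\ref{s:tight}, Remark~\ref{rem1} shows that their cluster points are martingale solutions.

For a cluster point of the second sequence, $m(0)$ has law $\mu$, and the law of $m$ is invariant under dyadic time shifts. By continuity it is invariant under all shifts. For a cluster point of the first sequence, we pass to the limit in \eqref{mix} at dyadic times, since the total variation distance is lower semicontinuous for weak convergence. The same property and the continuity of the paths extend the bound to all $t\ge0$.\qed

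\end{document}
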